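\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SZ}{\mathcal{SZ}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}{{}^{\smallfrown}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Szlenk index, concentration and coarse embeddings]{Szlenk index, concentration properties and coarse embeddings into reflexive Banach spaces}
\author{Claude}
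\date{Autonomous unpublished manuscript}

\keywords{Coarse embeddings, asymptotic smoothness, asymptotic convexity, concentration properties, Szlenk index}

\begin{abstract}
We prove a concentration inequality, with an absolute constant, for Lipschitz maps from certain Hamming-type metric spaces into reflexive Banach spaces of bounded Szlenk index. As an application, we construct a separable reflexive space that does not coarsely embed into any reflexive asymptotically uniformly smooth space, nor into any reflexive asymptotically uniformly convex space. More generally, for every countable ordinal $\alpha\ge1$, we construct a reflexive space of Szlenk index $\omega^{\alpha+1}$ that does not coarsely embed into any reflexive space $Y$ with $\Sz(Y)\le\omega^\alpha$ or $\Sz(Y^*)\le\omega^\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Kalton and Randrianarivony \cite{KR} discovered that asymptotic smoothness forces Lipschitz maps to concentrate. If $Y$ is reflexive and asymptotically uniformly smooth (AUS) of power type $p$, then every Lipschitz map $f$ from the Hamming graph $[\N]^k$ into $Y$ sends some subgraph $[\M]^k$ onto a set of diameter at most $Ck^{1/p}\Lip(f)$. Versions of this inequality were obtained for larger classes by Lancien and Raja \cite{LR}, Causey \cite{Causey35} and Fovelle \cite{Fov1,Fov2}. In particular, Fovelle \cite{Fov2} showed that it holds in certain reflexive spaces $X_p^\alpha$ of arbitrarily large countable Szlenk index. These estimates grow with $k$. They therefore obstruct coarse Lipschitz embeddings, but not coarse embeddings: $\ell_1$ contains all the Hamming graphs and coarsely embeds into $\ell_2$. A bound independent of $k$ holds only in the much smaller class of reflexive asymptotic-$c_0$ spaces \cite{BLS,BLMS1}.

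It is then natural to ask whether the asymptotic smoothness of a reflexive target restricts coarse embeddings any more than its reflexivity does. \emph{Does every separable reflexive space coarsely embed into a reflexive AUS space?} The answer is positive for spaces with an unconditional basis, and so for all the spaces $X_p^\alpha$ (Remark \ref{rmk:unc}). The usual obstructions do not decide the general case. Kalton's property $\mathcal Q$ \cite{Kalton} holds in every reflexive space. Local invariants such as metric cotype \cite{MN1} are of no use, since the reflexive AUS space $(\sum_n\ell_\infty^n)_{\ell_2}$ contains a bi-Lipschitz copy of every locally finite metric space \cite{BL}.

The closest earlier results that we know concern universality. Braga \cite{Braga} and Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS2} proved that no separable reflexive space coarsely contains all separable reflexive spaces. Combined with the universal spaces of \cite{OSZ}, this excludes at once all separable reflexive targets $Y$ for which \emph{both} $\Sz(Y)$ and $\Sz(Y^*)$ are below a given countable ordinal. The argument does not apply when only one index is bounded, because there is then no separable reflexive universal space. In fact, the spaces used in \cite{BLMS2} are themselves AUS renormable.

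Our first result answers the question negatively. It treats asymptotically uniformly convex (AUC) targets at the same time.

\begin{theorem}\label{thm:A}
There are Banach spaces $Z_d$, each isomorphic to $\ell_2$, such that $X=(\sum_d Z_d)_{\ell_2}$ does not coarsely embed into any reflexive AUS space, nor into any reflexive AUC space. The ball $B_X$ does not uniformly embed into any such space either. Moreover, $\Sz(X)=\Sz(X^*)=\omega^2$.
\end{theorem}

The value $\omega^2$ is the least possible. Reflexivity of the target cannot be omitted, since $c_0$ is AUS and contains a bi-Lipschitz copy of every separable metric space \cite{Aharoni}. The same phenomenon occurs at every countable level. Let $\mathcal C_\alpha$ be the class of reflexive spaces $Y$, of any density, such that $\Sz(Y)\le\omega^\alpha$ or $\Sz(Y^*)\le\omega^\alpha$.

\begin{theorem}\label{thm:B}
Let $1\le\alpha<\omega_1$. There is a reflexive Banach space $X$ which does not coarsely embed into any member of $\mathcal C_\alpha$, and whose unit ball does not uniformly embed into any member of $\mathcal C_\alpha$. One can require either of the following:
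\begin{enumerate}
\item[(i)] $\Sz(X)=\Sz(X^*)=\omega^{\alpha+1}$;
\item[(ii)] $X$ is separable, and $\Sz(X)$ and $\Sz(X^*)$ are at most $\omega^{\alpha+2}$.
\end{enumerate}
\end{theorem}

Both theorems come from a new concentration inequality, Theorem \ref{thm:conc}. In the AUS and AUC cases it reads as follows. There are integers $m_d$ and metrics on $[\N]^{m_d}$, depending only on the set of coordinates where two points differ, for which every $[\M]^{m_d}$ has diameter $d+1$. Yet, for $d$ large enough in terms of $Y$, every Lipschitz map $f:[\N]^{m_d}\to Y$ satisfies
\[ \diam f([\M]^{m_d})\le 3\Lip(f)\qquad\text{for some infinite }\M\subset\N. \]

Several ingredients have precedents. We decompose maps by iterated weak limits and test them against norming functionals, as in \cite{Kalton,KR}. Our metrics were suggested by the constructions of pathological submeasures \cite{HC,Talagrand}. Waiting for a step at which a martingale hardly moves is an asymptotic counterpart of the use of martingale cotype in \cite{MN2}. The passage from a stable metric to a reflexive space through \cite{DFJP} is also used in \cite{Kalton}.

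Section 2 contains the terminology and the construction of the metric spaces. The concentration inequality is proved in Section 3, and Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section 4.

\section{Definitions and notation}

Banach spaces are real. For finite sets $u,v\subset\N$, we write $u<v$ if every element of $u$ is smaller than every element of $v$, and $u\preceq v$ if $u$ is an initial segment of $v$. We put $\max\varnothing=0$.

\subsection{Fronts and iterated limits}

A \emph{front} is a family $\Omega$ of nonempty finite subsets of $\N$ such that every infinite subset of $\N$ has exactly one initial segment in $\Omega$. The basic example is the family $[\N]^m$ of all $m$-element sets. Let $\overline\Omega$ be the set of initial segments of members of $\Omega$, including $\varnothing$. The following facts are immediate from the definition.
\begin{itemize}
\item No member of $\Omega$ is a proper initial segment of another, and $\overline\Omega$ has no infinite chain.
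\item If $u\in\overline\Omega\setminus\Omega$, then $u\cup\{n\}\in\overline\Omega$ for all $n>\max u$.
\item If $u\in\overline\Omega$ and $N\ge\max u$, then $z\cap[1,N]=u$ for some $z\in\Omega$.
\end{itemize}
A pointwise limit of elements of $\overline\Omega$ has all its finite initial segments in $\overline\Omega$, so it is finite. Hence $\overline\Omega$ is compact for pointwise convergence, and $u_n\to u$ implies $u\preceq u_n$ for large $n$.

Fix a nonprincipal ultrafilter $\U$ on $\N$. We extend each map $F$ from $\Omega$ into a compact Hausdorff space to $\overline\Omega$ by the well-founded recursion
\[ F(u)=\lim_{n\to\U}F(u\cup\{n\}),\qquad u\in\overline\Omega\setminus\Omega. \]
Balls of reflexive spaces carry the weak topology. The sets $A\subset\Omega$ with $\one_A(\varnothing)=1$ form an ultrafilter $\U_\Omega$, along which $\min x\to\infty$. By induction on the tree, $F(\varnothing)=\lim_{\U_\Omega}F$.

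If $A\in\U_\Omega$, there is an infinite $\M\subset\N$ such that
\begin{equation}\label{eq:M}
\{x\in\Omega:\ x\subset\M\}\subset A.
\end{equation}
Indeed, choose $n_1<n_2<\cdots$ so that $\one_A(u\cup\{n_{i+1}\})=1$ whenever $u\subset\{n_1,\dots,n_i\}$, $u\in\overline\Omega\setminus\Omega$ and $\one_A(u)=1$.

\subsection{Asymptotic smoothness and Szlenk index}

Let $E$ range over the closed finite-codimensional subspaces of $Y$. The space $Y$ is \emph{AUS} if
\[ \sup_{y\in S_Y}\inf_E\sup_{z\in S_E}\|y+tz\|=1+o(t)\quad\text{as }t\to0, \]
and it is \emph{AUC} if $\inf_{y\in S_Y}\sup_E\inf_{z\in S_E}\|y+tz\|>1$ for every $t>0$.

For a weak$^*$-compact set $K\subset Y^*$, let $s_\ee(K)$ be the set of points of $K$ all of whose relative weak$^*$-neighbourhoods have diameter greater than $\ee$. Iterate this derivation, taking intersections at limit ordinals. Let $\Sz(K,\ee)$ be the least $\xi$ with $s_\ee^\xi(K)=\varnothing$, or $\infty$ if there is none. By compactness it is never a limit ordinal. Put $\Sz(K)=\sup_\ee\Sz(K,\ee)$, $\Sz(Y,\ee)=\Sz(B_{Y^*},\ee)$ and $\Sz(Y)=\Sz(B_{Y^*})$. For an operator $T$ with values in $Y$, put $\Sz(T)=\Sz(T^*B_{Y^*})$. Let $\SZ_\alpha$ be the class of operators with $\Sz(T)\le\omega^\alpha$. We use the following known results.

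\begin{enumerate}
\item[(S1)] If $Y$ is AUS, then $\Sz(Y)\le\omega$. If $Y$ is reflexive and AUC, then $\Sz(Y^*)\le\omega$. If $\Sz(Y)\le\omega$, there are $C,q$ with $\Sz(Y,\ee)\le C\ee^{-q}$ for $0<\ee<1$. See \cite{Lan06}.
\item[(S2)] If $\Sz(Y)$ is an ordinal, it is a power of $\omega$. If $\Sz(Y)>\eta$ with $\eta$ countable, then some separable subspace of $Y$ has index greater than $\eta$ \cite{Lan96}.
\item[(S3)] If $\Sz(K)\le\omega^\alpha$, then the weak$^*$-closed convex hull of $K$ has index at most $\omega^\alpha$ \cite{CauseyHull}.
\item[(S4)] $\SZ_\alpha$ is a closed, injective and surjective operator ideal. An operator between countable $\ell_2$-sums whose matrix entries all lie in $\SZ_\alpha$ belongs to $\SZ_{\alpha+1}$ \cite[Theorem 2.2 and the proof of Theorem 4.1]{Brooker}.
\end{enumerate}

\subsection{Coarse and uniform embeddings}

For a map $f$ between metric spaces, let $\omega_f(t)$ be the supremum of the distances between images of points at distance at most $t$. Let $\kappa_f(t)$ be the infimum of the distances between images of points at distance at least $t$. The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\kappa_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\omega_f(t)\to0$ as $t\to0$ and $\kappa_f(t)>0$ for all $t>0$. A metric $\rho$ is \emph{stable} if $\lim_n\lim_m\rho(x_n,z_m)=\lim_m\lim_n\rho(x_n,z_m)$ for all bounded sequences for which both sides exist.

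\subsection{The metric spaces}

\begin{definition}
A \emph{$D$-front} is a front $\Omega$ with a metric $\rho\le D$ satisfying the following two conditions.
\begin{enumerate}
\item[(M1)] $\rho(x,y)=D$ whenever $x\cap y=\varnothing$.
\item[(M2)] $\rho(x,y)=\rho(x',y')$ whenever, for some $N$, we have $x\cap[1,N]=x'\cap[1,N]$, $y\cap[1,N]=y'\cap[1,N]$, and both $x\cap y$ and $x'\cap y'$ lie in $[1,N]$.
\end{enumerate}
\end{definition}

For each countable ordinal $\xi>0$ fix ordinals $\xi[n]<\xi$, $n\in\N$, as follows. If $\xi$ is a successor, $\xi[n]$ is its predecessor. Otherwise $\xi[n]$ increases to $\xi$. In both cases,
\begin{equation}\label{eq:clock}
\gamma<\xi\quad\Longrightarrow\quad \xi[n]\ge\gamma\ \text{ for all large }n.
\end{equation}

Let $(\Omega_b)_{b\ge1}$ be $D$-fronts and let $1\le\xi<\omega_1$. We define \emph{strings} and their \emph{clocks} recursively, in the manner of the uniform families of \cite{PR}. The empty sequence is a string with clock $c(\varnothing)=\xi$. If $s=(x_1,\dots,x_{b-1})$ is a string with $c(s)>0$, and $x\in\Omega_b$ lies to the right of all its terms, then $s\cat x$ is a string with clock $c(s)[\min x]$. A string is \emph{complete} if its clock is $0$.

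Every infinite subset of $\N$ splits in a unique way into successive members of $\Omega_1,\Omega_2,\dots$, and the clock strictly decreases along this splitting. So the unions of the complete strings form a front $\Lambda$, the \emph{concatenation of $(\Omega_b)$ with clock $\xi$}. We identify a string with its union and write $x_b$ for the $b$-th term of $x\in\Lambda$. If $s$ is an incomplete string of length $b-1$, the recursion defining iterated limits gives
\begin{equation}\label{eq:mart}
F(s)=\lim_{x\to\U_{\Omega_b}}F(s\cat x).
\end{equation}

For $x,y\in\Lambda$, put $r_b(x,y)=\rho(x_b,y_b)$ if both terms exist, and $r_b(x,y)=D$ otherwise. We use two metrics on concatenations.
\begin{itemize}
\item The \emph{average} $\Omega^m$ is the concatenation of $(\Omega,\Omega,\dots)$ with finite clock $m$, with the metric $\rho=\frac1m\sum_{b=1}^m r_b$.
\item The \emph{lexicographic product} $L_\xi((\Omega_b)_b)$ is the concatenation with clock $\xi$, with $\rho(x,x)=0$ and
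\begin{equation}\label{eq:lex}
\rho(x,y)=\min_{a\ge1}\ \max\{r_1(x,y),\dots,r_{a-1}(x,y),\,r_a(x,y)+1\}\qquad(x\ne y).
\end{equation}
\end{itemize}
Thus two points of a lexicographic product are at distance at most $1$ as soon as they share one term and their earlier corresponding terms are at distance at most $1$. The later terms are unconstrained.

\begin{lemma}
An average of a $D$-front is a $D$-front. A lexicographic product of $D$-fronts is a $(D+1)$-front in which distinct points are at distance at least $1$.
\end{lemma}

\begin{proof}
The bounds on $\rho$ and (M1) are clear, as is the triangle inequality for an average. In \eqref{eq:lex}, the minimum is attained at an index $a$ for which $x_a$ and $y_a$ exist, since every other index gives $D+1\ge r_1+1$. Let $x,y,z$ be distinct. Take such indices for $(x,y)$ and for $(y,z)$, and let $a$ be the smaller one. For $b\le a$,
\[ r_b(x,z)\le r_b(x,y)+r_b(y,z)\le\rho(x,y)+\rho(y,z), \]
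and for $b=a$ the last bound improves by $1$. This gives the triangle inequality.

Now let $x,x',y,y',N$ be as in (M2). If $x=y$, then $x\subset[1,N]$ is an initial segment of both $x'$ and $y'$, so $x'=y'=x$. Hence $x=y$ if and only if $x'=y'$. Since sets are split from left to right, $x_b\cap[1,N]=x'_b\cap[1,N]$ and $y_b\cap[1,N]=y'_b\cap[1,N]$, where missing terms count as empty. If both of these sets are nonempty, then $r_b(x,y)=r_b(x',y')$ by (M2) for $\Omega_b$. Otherwise $x_b\cap y_b=x'_b\cap y'_b=\varnothing$, and both numbers equal $D$. This proves (M2).
\end{proof}

\begin{definition}
Let $\bar\xi=(\xi_k)_{k\ge1}$ be a sequence of nonzero countable ordinals. For $k\ge1$, let $\Omega_{0,k}$ be the $1$-front $[\N]^1$ with the discrete metric, and put
\[ \Omega_{d+1,k}=L_{\xi_k}\Big(\big((\Omega_{d,k+b})^b\big)_{b\ge1}\Big),\qquad M_d=M_d(\bar\xi)=\Omega_{d,d}. \]
\end{definition}

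So $M_d$ is a $(d+1)$-front in which distinct points are at distance at least $1$. Every infinite subset of $\N$ contains two disjoint members of $M_d$, and these are at distance $d+1$. The averages in the definition serve only to keep the Szlenk index small in Section 4.

\section{Concentration}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:conc}
Let $d\ge2$ and let $Y$ be reflexive. Suppose that $\Sz(Y,4^{-k-1})\le\xi_k$ for all $k\ge d$, or that the same holds for $Y^*$. Then for every Lipschitz map $f:M_d(\bar\xi)\to Y$ there is an infinite $\M\subset\N$ such that
\[ \|f(x)-f(y)\|\le3\Lip(f)\qquad\text{for all }x,y\in M_d(\bar\xi)\text{ with }x,y\subset\M. \]
\end{theorem}

Fix a reflexive space $Y$. We measure how nearly uncorrelated two neighbouring points of a front can be made.

\begin{definition}
For a $D$-front $\Omega$, let $\delta(\Omega)$ be the infimum of the numbers $\delta>0$ with the following property. For all maps $F:\Omega\to B_Y$ and $G:\Omega\to B_{Y^*}$ and all $A\in\U_\Omega$, there are $x,y\in A$ with
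\[ \rho(x,y)\le1\qquad\text{and}\qquad\big|\langle G(x),F(y)\rangle-\langle G(\varnothing),F(\varnothing)\rangle\big|\le\delta. \]
\end{definition}

The number $\delta(\Omega)$ does not change if $Y$ is replaced by $Y^*$. Also
\begin{equation}\label{eq:base}
\delta(\Omega_{0,k})=0.
\end{equation}
Indeed, the condition $\rho(x,y)\le1$ is automatic in $\Omega_{0,k}$. First choose $x\in A$ with $\langle G(x)-G(\varnothing),F(\varnothing)\rangle$ small, and then $y\in A$ with $\langle G(x),F(y)-F(\varnothing)\rangle$ small.

\begin{lemma}\label{lem:poincare}
Every bounded map $f:\Omega\to Y$ satisfies
\[ \lim_{x\to\U_\Omega}\|f(x)-f(\varnothing)\|\le\omega_f(1)+\delta(\Omega)\diam f(\Omega). \]
\end{lemma}

\begin{proof}
Let $\lambda$ be the limit and let $R=\diam f(\Omega)$, which we may assume positive. The map $F=(f-f(\varnothing))/R$ takes values in $B_Y$, and $F(\varnothing)=0$. Choose $G(x)\in B_{Y^*}$ norming $F(x)$. Given $\eta>0$, the set $A=\{x:\|f(x)-f(\varnothing)\|\ge\lambda-\eta\}$ belongs to $\U_\Omega$. So there are $x,y\in A$ with $\rho(x,y)\le1$ and $\langle G(x),F(y)\rangle\le\delta(\Omega)+\eta$. Then
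\[ \lambda-\eta\le\langle G(x),f(x)-f(y)\rangle+R\langle G(x),F(y)\rangle\le\omega_f(1)+R(\delta(\Omega)+\eta).\qedhere \]
\end{proof}

The next proposition is the main step. A lexicographic product raises the diameter by $1$, but hardly raises $\delta$.

\begin{prop}\label{prop:step}
\begin{enumerate}
\item[(a)] $\delta(\Omega^m)\le m\,\delta(\Omega)$.
\item[(b)] If $\Sz(Y,\ee)\le\xi$, then $\delta\big(L_\xi((\Omega_b)_b)\big)\le\ee+\sum_b\delta(\Omega_b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be the concatenation under consideration, and write $\U_b=\U_{\Omega_b}$. Fix $F:\Lambda\to B_Y$, $G:\Lambda\to B_{Y^*}$, $A\in\U_\Lambda$ and $\eta>0$. For strings $s,t$ put
\[ P(s,t)=\langle G(s),F(t)\rangle. \]
Call a string $s$ \emph{good} if $\one_A(s)=1$. The empty string is good, and a complete good string belongs to $A$. By \eqref{eq:mart}, if $s$ is good and incomplete of length $b-1$, then $s\cat x$ is good for $\U_b$-almost all $x$.

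Suppose that $s,t$ are good incomplete strings of length $b-1$, and that $A'\in\U_b$. The maps $x\mapsto G(s\cat x)$ and $y\mapsto F(t\cat y)$, extended by $0$ where undefined, have limits $G(s)$ and $F(t)$. The definition of $\delta(\Omega_b)$ thus gives $x,y\in A'$ such that $s\cat x$ and $t\cat y$ are good and
\begin{equation}\label{eq:coupled}
\rho(x,y)\le1,\qquad|P(s\cat x,t\cat y)-P(s,t)|\le\delta(\Omega_b)+2^{-b}\eta.
\end{equation}
We call this a \emph{coupled step}. Taking $m$ coupled steps from $(\varnothing,\varnothing)$ proves (a).

We turn to (b). For $y^*\in B_{Y^*}$, let $\sigma(y^*)<\xi$ be the largest ordinal $\gamma$ with $y^*\in s_\ee^\gamma(B_{Y^*})$. By the definition of the derivation, $y^*$ has a weak$^*$-neighbourhood $V$ such that
\begin{equation}\label{eq:drop}
z^*\in V\cap B_{Y^*},\quad\|z^*-y^*\|>\ee\quad\Longrightarrow\quad\sigma(z^*)<\sigma(y^*).
\end{equation}
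We build good strings $s,t$ of equal length, whose corresponding terms are at distance at most $1$, while maintaining
\begin{equation}\label{eq:inv}
\min\{c(s),c(t)\}>\sigma(G(s)).
\end{equation}
This holds for $s=t=\varnothing$. Suppose it holds for $s,t$ of length $b-1$. Then both strings are incomplete, and there are two cases.

\emph{Case 1: $\|G(s\cat x)-G(s)\|>\ee$ for $\U_b$-almost all $x$.} By \eqref{eq:clock}, \eqref{eq:mart} and \eqref{eq:drop}, there is $A'\in\U_b$ such that every $x\in A'$ satisfies
\[ \min\{c(s\cat x),c(t\cat x)\}\ge\sigma(G(s))>\sigma(G(s\cat x)). \]
Take a coupled step with this $A'$. The new pair satisfies \eqref{eq:inv}, and $\sigma(G(s))$ has strictly decreased. Hence Case 1 occurs only finitely many times, and we reach the following case at some step $b=a$.

\emph{Case 2: $\|G(s\cat x)-G(s)\|\le\ee$ for $\U_a$-almost all $x$.} Choose such an $x$ for which $s\cat x$ and $t\cat x$ are good and $|\langle G(s),F(t\cat x)-F(t)\rangle|\le\eta$. Append this same $x$ to both strings. Since
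\[ P(s\cat x,t\cat x)-P(s,t)=\langle G(s\cat x)-G(s),F(t\cat x)\rangle+\langle G(s),F(t\cat x)-F(t)\rangle, \]
the value of $P$ changes by at most $\ee+\eta$.

It remains to complete the strings. Keeping the second string fixed, use \eqref{eq:mart} to extend the first one term at a time. We keep it good, and change $P$ by at most $2^{-b}\eta$ when adding the $b$-th term. The clock decreases, so this process terminates. Then complete the second string in the same way, with the first fixed.

We obtain $x,y\in A$ with $x_a=y_a$ and $\rho(x_b,y_b)\le1$ for $b<a$. By \eqref{eq:lex}, $\rho(x,y)\le1$. Adding up all the changes of $P$ gives
\[ |P(x,y)-P(\varnothing,\varnothing)|\le\ee+\sum_b\delta(\Omega_b)+4\eta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
As $\delta$ is the same for $Y$ and $Y^*$, we may estimate it assuming that the hypothesis holds for $Y$. We claim that $\delta(\Omega_{j,k})\le4^{-k}$ for all $j\ge0$ and $k\ge d$. For $j=0$ this is \eqref{eq:base}. If it holds for $j$, Proposition \ref{prop:step} gives
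\[ \delta(\Omega_{j+1,k})\le4^{-k-1}+\sum_{b\ge1}b\,4^{-k-b}=\Big(\frac14+\frac49\Big)4^{-k}\le4^{-k}. \]
In particular $\delta(M_d)\le4^{-d}$. We may assume $\Lip(f)>0$. By Lemma \ref{lem:poincare},
\[ \lim_{x\to\U_{M_d}}\|f(x)-f(\varnothing)\|\le\big(1+(d+1)4^{-d}\big)\Lip(f)<\tfrac32\Lip(f). \]
Apply \eqref{eq:M} to the set $\{x:\|f(x)-f(\varnothing)\|\le\frac32\Lip(f)\}$.
\end{proof}

\section{Applications}

\subsection{A counterexample}

We begin with two lemmas that will be used for both main theorems.

\begin{lemma}\label{lem:nonemb}
Suppose that a Banach space $X$ contains an isometric copy of $M_d(\bar\xi)$ for every $d$. Let $Y$ be reflexive, and suppose that $\Sz(Y,4^{-k-1})\le\xi_k$ for all large $k$, or that the same holds for $Y^*$. Then $X$ does not coarsely embed into $Y$, and $B_X$ does not uniformly embed into $Y$.
\end{lemma}

\begin{proof}
Let $f:X\to Y$ satisfy $\omega_f(1)<\infty$. Subdividing segments gives $\omega_f(t)\le2t\,\omega_f(1)$ for $t\ge1$. So the restriction of $f$ to $M_d$ is $2\omega_f(1)$-Lipschitz. Theorem \ref{thm:conc} yields $\kappa_f(d+1)\le6\omega_f(1)$ for all large $d$, and $f$ is not a coarse embedding.

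Now let $f:B_X\to Y$ be uniformly continuous. Translate $M_d$ so that it contains $0$. Then $\frac1{d+1}M_d\subset B_X$, and the same argument gives $\kappa_f(1)\le6\omega_f(\frac1{d+1})$ for all large $d$. Thus $\kappa_f(1)=0$.
\end{proof}

\begin{lemma}\label{lem:renorm}
Let $J:Z\to\ell_\infty(M_d)$ be a bounded operator, and suppose that there are $z_x\in B_Z$, $x\in M_d$, with $Jz_x=\rho(x,\cdot)$. Then $x\mapsto z_x$ is an isometry for the equivalent norm $|z|=\max\{\|Jz\|_\infty,\frac12\|z\|\}$.
\end{lemma}

\begin{proof}
For $x\ne y$ we have $\|Jz_x-Jz_y\|_\infty=\rho(x,y)\ge1\ge\frac12\|z_x-z_y\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\xi_k=2^{k^2}$. All clocks are finite. By induction on the construction, $M_d=[\N]^m$ for some $m=m_d$, and $\rho(x,y)$ depends only on the set of $i$ for which the $i$-th elements of $x$ and $y$ coincide. For $I\subset\{1,\dots,m\}$, let $x|_I\in\N^I$ list the elements of $x$ in the positions $I$. By M\"obius inversion there are reals $a_I$ with
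\[ \rho(x,y)=\sum_{I\subset\{1,\dots,m\}}a_I\,\one_{\{x|_I=y|_I\}}. \]
Let $Z$ be the Hilbert space with orthonormal basis $(e_{I,w})$, where $I\subset\{1,\dots,m\}$ and $w\in\N^I$. Put
\[ z_x=2^{-m/2}\sum_Ie_{I,x|_I},\qquad(Jz)(y)=2^{m/2}\sum_Ia_I\langle z,e_{I,y|_I}\rangle. \]
Then $\|z_x\|=1$, the operator $J$ is bounded, and $Jz_x=\rho(x,\cdot)$. Lemma \ref{lem:renorm} gives a space $Z_d$, isomorphic to $\ell_2$, which contains $M_d$ isometrically.

Let $X=(\sum_dZ_d)_{\ell_2}$. By (S1), every $Y\in\mathcal C_1$ satisfies the hypothesis of Lemma \ref{lem:nonemb}, and $\mathcal C_1$ contains all reflexive AUS and all reflexive AUC spaces. This proves the non-embedding assertions. It also shows that $X\notin\mathcal C_1$. On the other hand, (S4) applied to the identities of $X$ and $X^*$ bounds both indices by $\omega^2$. By (S2), both are equal to $\omega^2$.
\end{proof}

\subsection{Higher Szlenk indices}

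For infinite clocks, we embed $M_d$ into a reflexive space by interpolation. This requires two properties of its distance functions: weak compactness and a bound on their Szlenk index.

Let $\Omega$ be a $D$-front. For $u\in\overline\Omega$ define $g_u\in\ell_\infty(\Omega)=\ell_1(\Omega)^*$ by
\[ g_u(x)=\rho(x,z),\quad\text{where }z\in\Omega\text{ and }z\cap[1,N]=u\text{ for some }N\ge\max(x\cup u). \]
By (M2), this does not depend on the choice of $z$ and $N$. For $z\in\Omega$ we have $g_z=\rho(\cdot,z)$. The map $u\mapsto g_u$ is continuous for pointwise convergence. Therefore
\[ K_\Omega=\{g_u:u\in\overline\Omega\} \]
is weak$^*$-compact, and it is the pointwise closure of $\{g_z:z\in\Omega\}$.

\begin{lemma}\label{lem:wc}
The metric of a $D$-front is stable, and $K_\Omega$ is weakly compact.
\end{lemma}

\begin{proof}
Let $(x_n)$ and $(z_m)$ be sequences in $\Omega$. Passing to subsequences, assume $x_n\to u$ and $z_m\to v$ in $\overline\Omega$. With $N=1+\max(u\cup v)$, we may also assume that $x_n\cap[1,N]=u$ and $z_m\cap[1,N]=v$ for all $n,m$. By (M2), $\rho(x_n,z_m)$ has the same value for all pairs with $x_n\cap z_m\subset[1,N]$. This inclusion holds when either index is fixed and the other is large. So the two iterated limits agree.

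By Grothendieck's double limit criterion \cite{Gro}, $\{g_z:z\in\Omega\}$ is relatively weakly compact in $\ell_\infty(\Omega)$. Its weak closure is then its pointwise closure $K_\Omega$.
\end{proof}

\begin{prop}\label{prop:index}
Let $\alpha\ge1$. If $\xi_k<\omega^\alpha$ for all $k$, then $\Sz(K_{\Omega_{d,k}})\le\omega^\alpha$ for all $d$ and $k$.
\end{prop}

\begin{proof}
Fix $\ee>0$. Call an ordinal-valued function $h$ on $\overline\Omega$ a \emph{height} if, whenever $u\preceq u'$, we have $h(u')\le h(u)$, and equality implies $\|g_u-g_{u'}\|_\infty\le\ee$.

\emph{Step 1: if $h$ is a height, then $\Sz(K_\Omega,2\ee)\le h(\varnothing)+1$.} The sets $\{h\ge\gamma\}$ are closed in $\overline\Omega$. We show by induction that
\[ s_{2\ee}^\gamma(K_\Omega)\subset\{g_u:h(u)\ge\gamma\}. \]
Limit stages follow from compactness. If $g\in s_{2\ee}^{\gamma+1}(K_\Omega)$, there are $u_n$ with $h(u_n)\ge\gamma$, $g_{u_n}\to g$ pointwise and $\|g_{u_n}-g\|_\infty>\ee$. Passing to a subsequence, $u_n\to u$ and $u\preceq u_n$. Then $g=g_u$ and $h(u)>h(u_n)\ge\gamma$, as required.

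It now suffices to find a height on each $\Omega_{d,k}$ with $h(\varnothing)<\omega^\alpha$.

\emph{Step 2: the functions $g_u$ on a concatenation.} Let $\Lambda$ be an average or a lexicographic product of $D$-fronts $\Omega_b$. Each $u\in\overline\Lambda\setminus\Lambda$ is uniquely of the form $s\cup v$, where $s$ is an incomplete string of some length $b-1$, and $v\in\overline{\Omega_b}\setminus\Omega_b$ lies to its right. We call $b=b(u)$ the \emph{stage} of $u$.

Let $x\in\Lambda$, and let $z$ be as in the definition of $g_u(x)$. Then $z\ne x$, because $z$ has an element larger than $N$. For $i<b$, the number $r_i(x,z)$ depends only on $x$ and $s$. For $i>b$ it equals $D$. Finally, $r_b(x,z)=g_v(x_b)$ if $x_b$ exists, and $r_b(x,z)=D$ otherwise. Both metrics are $1$-Lipschitz functions of $(r_i)_i$ for the supremum norm. Hence, for a fixed string $s$,
\begin{equation}\label{eq:stage}
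\|g_{s\cup v}-g_{s\cup v'}\|_\infty\le\|g_v-g_{v'}\|_\infty\qquad(v,v'\in\overline{\Omega_b}\setminus\Omega_b,\ \ v,v'>s).
\end{equation}

\emph{Step 3: concatenating heights.} Suppose that $\Lambda$ has clock $\xi<\omega^\alpha$ and that each $\Omega_b$ has a height $h_b$. Suppose also that there are integers $b_0,n$ and an ordinal $\gamma<\omega^\alpha$ such that $h_b<\gamma$ for $b\le b_0$, and $h_b<n$ at all stages $b>b_0$. Put $h=0$ on $\Lambda$. For $u=s\cup v$ of stage $b$, put
\[ h(u)=\begin{cases}n\cdot(\xi+1)+\gamma\cdot(b_0-b)+h_b(v)&\text{if }b\le b_0,\\ n\cdot c(s)+h_b(v)&\text{if }b>b_0.\end{cases} \]
Along a branch, $h$ strictly decreases whenever the stage changes or the branch ends. Within a stage, the defining property of a height follows from \eqref{eq:stage}. So $h$ is a height. Moreover $h(\varnothing)<\omega^\alpha$, because $n\cdot\omega^\alpha=\omega^\alpha$ and the ordinals below $\omega^\alpha$ are closed under addition.

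In particular, taking $b_0=m$, if $\Omega$ has a height below $\omega^\alpha$, then so does $\Omega^m$.

\emph{Step 4: long averages have bounded heights.} Let $m\ge2D/\ee$, and put $b(u)=m$ for $u\in\Omega^m$. For $u\preceq u'$, Step 2 shows that only the terms numbered from $b(u)$ to $b(u')$ contribute to $g_u-g_{u'}$. Thus
\[ \|g_u-g_{u'}\|_\infty\le\big(b(u')-b(u)+1\big)D/m. \]
It follows that $h(u)=\lfloor2D(m-b(u))/(\ee m)\rfloor$ is a height on $\Omega^m$. It is bounded by $2D/\ee$, independently of $m$.

We conclude by induction on $d$. On $\Omega_{0,k}$, take $h(\varnothing)=1$ and $h=0$ elsewhere. Suppose the assertion holds for $d$ and all $k$. By Step 3, each $(\Omega_{d,k+b})^b$ has a height below $\omega^\alpha$. By Step 4, for $b\ge2(d+1)/\ee$ it has a height bounded by $2(d+1)/\ee$. So Step 3 applies to $\Omega_{d+1,k}$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $1\le\alpha<\omega_1$. To each $d$ and each $\bar\xi$ with all terms below $\omega^\alpha$, one can associate a separable reflexive space $Z(d,\bar\xi)$ containing $M_d(\bar\xi)$ isometrically, in such a way that every countable $\ell_2$-sum $X$ of these spaces satisfies $\Sz(X),\Sz(X^*)\le\omega^{\alpha+1}$.
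\end{prop}

\begin{proof}
Write $M=M_d(\bar\xi)$, $K=K_M$ and $E=\ell_\infty(M)$. Let $W$ be the closed convex hull of $K\cup(-K)$. It is weakly compact by Lemma \ref{lem:wc} and Krein's theorem. So on $W$ the weak topology coincides with pointwise convergence. The elements of $K$ are nonnegative, and nonzero by (M1). Hence $K$ and $-K$ are disjoint compact sets, and $\Sz(K\cup(-K))=\Sz(K)$. Proposition \ref{prop:index} and (S3) give $\Sz(W)\le\omega^\alpha$.

Define $T:\ell_1(M)\to E$ by $Te_x=\rho(x,\cdot)$. The norm closure of $T(B_{\ell_1(M)})$ is $W$, so $T^{**}$ maps the unit ball onto $W$. By the symmetry of $\rho$, the operator $T^*$ sends evaluation at $z$ to $g_z$. The evaluations norm $E$, so $T^*(B_{E^*})=W$ as well. Consequently $T$ belongs to
\[ \mathcal I=\{S:\ S\in\SZ_\alpha\text{ and }S^*\in\SZ_\alpha\}. \]
By (S4), $\mathcal I$ is a closed and surjective operator ideal.

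For $n\ge1$, let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_E$, an equivalent norm on $E$. By \cite{DFJP}, the space of all $e\in E$ for which $(\sum_{n\ge1}\|e\|_n^2)^{1/2}$ is finite is reflexive under this norm, and its unit ball contains $W$. Let $Z$ be the closed span of $\{g_x:x\in M\}$ in this space, and let $J:Z\to E$ be the inclusion. For every $n$,
\[ J(B_Z)\subset2^nT(B_{\ell_1(M)})+2^{1-n}B_E. \]
Thus the composition of $J$ with the canonical quotient map $\ell_1(B_Z)\to Z$ is a norm limit of operators factoring through $T$. Hence $J\in\mathcal I$.

Let $Z(d,\bar\xi)$ be $Z$ with the norm $|\cdot|$ of Lemma \ref{lem:renorm}. It contains $M$ isometrically. If $\|\cdot\|_0$ denotes the norm of $E$, then
\[ |z|\le\Big(\sum_{n\ge0}\|Jz\|_n^2\Big)^{1/2}\le\sqrt5\,|z|. \]
So a countable $\ell_2$-sum $X=(\sum_iZ_i)_{\ell_2}$ of these spaces has an isomorphic embedding $j$ into the $\ell_2$-sum of the spaces $(E_i,\|\cdot\|_n)$ over all $i$ and all $n\ge0$. Each matrix entry of $j$ is either zero or an inclusion $J_i$ followed by an isomorphism, and therefore lies in $\mathcal I$. By (S4), $j$ and $j^*$ belong to $\SZ_{\alpha+1}$. Since $j$ is an embedding and $j^*$ is onto, the injectivity and surjectivity of this ideal give the two bounds.
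\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For (ii), take $\xi_k=\omega^\alpha$ for all $k$, and apply Proposition \ref{prop:linear} with $\alpha+1$ in place of $\alpha$. The space $X=(\sum_dZ(d,\bar\xi))_{\ell_2}$ is separable and reflexive, and both of its indices are at most $\omega^{\alpha+2}$. Lemma \ref{lem:nonemb} applies to every $Y\in\mathcal C_\alpha$.

For (i), let $X$ be the $\ell_2$-sum of the spaces $Z(d,\bar\xi)$ over all $d$ and all sequences $\bar\xi$ with $1\le\xi_k<\omega^\alpha$. This space is reflexive. Every separable subspace of $X$ or $X^*$ is supported on countably many summands. By Proposition \ref{prop:linear} and (S2), both indices are at most $\omega^{\alpha+1}$.

If $\Sz(Y)\le\omega^\alpha$, then $\xi_k=\Sz(Y,4^{-k-1})$ is not a limit ordinal, so $\xi_k<\omega^\alpha$. The space $X$ contains every $M_d(\bar\xi)$ for this sequence, and Lemma \ref{lem:nonemb} applies. The case $\Sz(Y^*)\le\omega^\alpha$ is the same. In particular $X\notin\mathcal C_\alpha$, so both indices equal $\omega^{\alpha+1}$ by (S2).
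\end{proof}

Kalton \cite{Kalton} proved that every stable metric space coarsely embeds into a reflexive space. The next corollary shows that no countable bound can be imposed on either Szlenk index of the target, even for countable metric spaces.

\begin{corollary}
For every $1\le\alpha<\omega_1$, there is a countable stable metric space that does not coarsely embed into any member of $\mathcal C_\alpha$.
\end{corollary}

\begin{proof}
Take $\xi_k=\omega^\alpha$. On the disjoint union of the spaces $M_d$, put distance $d+d'$ between points of $M_d$ and $M_{d'}$ when $d\ne d'$. Bounded sets meet finitely many $M_d$, so this metric is stable by Lemma \ref{lem:wc}.

If $Y\in\mathcal C_\alpha$, Proposition \ref{prop:step}(b) applies to $Y$ or to $Y^*$ with every $\ee>0$. By induction, $\delta(M_d)=0$ for all $d$. If $f$ maps the union into $Y$ and $\omega_f$ is finite, Lemma \ref{lem:poincare} then gives $\kappa_f(d+1)\le2\omega_f(1)$ for all $d$.
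\end{proof}

\section{Final remarks and open problems}

A large Szlenk index is not in itself an obstruction, as the following standard convexification argument shows.

\begin{rmk}\label{rmk:unc}
Let $X$ be reflexive with a $1$-unconditional basis $(e_i)$. Let $Y$ be the space of sequences $y=(y_i)$ in $L_2(\mathbb R)$ for which $\sum_i\|y_i\|_2^2e_i$ converges, with the norm
\[ \|y\|=\Big\|\sum_i\|y_i\|_2^2\,e_i\Big\|_X^{1/2}. \]
The basis of the $2$-convexification of $X$ is boundedly complete and shrinking, so $Y$ is reflexive. If $y$ is finitely supported and $z_i\perp y_i$ for all $i$, then $\|y+z\|^2\le\|y\|^2+\|z\|^2$. So $Y$ is AUS. For $x=\sum_ix_ie_i$, let $\Phi(x)_i$ be the indicator of the segment between $0$ and $x_i$. Then $\|\Phi(x)-\Phi(x')\|=\|x-x'\|^{1/2}$, so $\Phi$ is a coarse and uniform embedding of $X$ into $Y$.
\end{rmk}

This applies to the spaces $X_p^\alpha$ of \cite{Fov2}, which have the Hamming concentration property HFC$_{p,d}$ studied there. We do not know whether that property is sufficient in general.

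\begin{pb}
Does every separable Banach space with property HFC$_{p,d}$, for some $p\in(1,\infty)$, coarsely embed into a reflexive AUS space?
\end{pb}

The space constructed for Theorem \ref{thm:B}(i) is nonseparable. Theorem \ref{thm:A} gives a separable one for $\alpha=1$, because the $\ee$-indices of a space of index $\omega$ grow at most polynomially. For larger $\alpha$, our separable examples may lose one level.

\begin{pb}
For $2\le\alpha<\omega_1$, can the space in Theorem \ref{thm:B}(i) be chosen separable?
\end{pb}

\end{document}
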